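\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}
\title[Existence of mixed multiplicities of filtrations]{A short proof of the existence of mixed multiplicities of filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Cutkosky, Sarkar and Srinivasan: mixed multiplicities exist for arbitrary filtrations of $m_R$-primary ideals in a $d$-dimensional Noetherian local ring $R$, provided the nilradical of its completion has dimension less than $d$. The proof uses no Okounkov bodies, intersection theory or Noetherian approximations. It rests on the inequality $e_R(I;M)\le d!\,\lambda(M/IM)+Cn^{d-1}$ for all ideals $I\supset m_R^n$, which we prove by induction on $d$. We also recover the Minkowski inequalities and the necessity of the condition on the nilradical.
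\end{abstract}

\maketitle

\section{Introduction}

Mixed multiplicities of $m_R$-primary ideals in a Noetherian local ring $R$ go back to Bhattacharya \cite{Bh}, Rees \cite{R}, and Teissier and Risler \cite{T1}. Their theory is developed in \cite[Chapter 17]{HS}. Cutkosky, Sarkar and Srinivasan \cite{CSS} extended it to filtrations which need not be Noetherian. In this paper we give a short proof of their main theorem, using only textbook commutative algebra.

Let $\lambda$ denote length, and let $N(\hat R)$ be the nilradical of the completion of $R$. The theorem is the following. For filtrations, the existence of $G$ is \cite[Theorems 6.1 and 6.6]{CSS}. The extension to graded families and formula (\ref{eqmix}) are due to Cid-Ruiz and Monta\~no \cite[Theorem A]{CM}.

\begin{Theorem}\label{Main}
Suppose that $R$ is a Noetherian local ring of dimension $d\ge 1$ with $\dim N(\hat R)<d$, and that $M$ is a finitely generated $R$-module. Let $\mathcal I(j)=\{I(j)_i\}$, $1\le j\le r$, be filtrations, or more generally graded families, of $m_R$-primary ideals. Then there is a polynomial $G\in\RR[x_1,\ldots,x_r]$, either zero or homogeneous of degree $d$, such that
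\begin{equation}\label{eqmain}
\lim_{m\rightarrow\infty}\frac{\lambda(M/I(1)_{mn_1}\cdots I(r)_{mn_r}M)}{m^d}=G(n_1,\ldots,n_r)
\end{equation}
for all $n_1,\ldots,n_r\in\NN$. The mixed multiplicities, defined by the expansion
$$
G=\sum_{d_1+\cdots+d_r=d}\frac{e_R(\mathcal I(1)^{[d_1]},\ldots,\mathcal I(r)^{[d_r]};M)}{d_1!\cdots d_r!}x_1^{d_1}\cdots x_r^{d_r},
$$
are limits of mixed multiplicities of ideals:
\begin{equation}\label{eqmix}
e_R(\mathcal I(1)^{[d_1]},\ldots,\mathcal I(r)^{[d_r]};M)
=\lim_{m\rightarrow\infty}\frac{e_R(I(1)_m^{[d_1]},\ldots,I(r)_m^{[d_r]};M)}{m^d}.
\end{equation}
\end{Theorem}

When $r=1$, the single mixed multiplicity is $e_R(\mathcal I;M)=\lim_m d!\,\lambda(M/I_mM)/m^d$. We also obtain the Minkowski inequalities of \cite[Theorem 6.3]{CSS}, which for ideals are due to Teissier \cite{T1}, \cite{T2} and to Rees and Sharp \cite{RS}.

\begin{Theorem}[Minkowski Inequalities]\label{Mink}
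In the situation of Theorem \ref{Main} with $r=2$, put $e_i=e_R(\mathcal I(1)^{[d-i]},\mathcal I(2)^{[i]};M)$. Then $e_0=e_R(\mathcal I(1);M)$, $e_d=e_R(\mathcal I(2);M)$, and
\begin{enumerate}
\item[1)] $e_i^2\le e_{i-1}e_{i+1}$ for $0<i<d$,
\item[2)] $e_ie_{d-i}\le e_0e_d$ for $0\le i\le d$,
\item[3)] $e_i^d\le e_0^{d-i}e_d^i$ for $0\le i\le d$,
\item[4)] $e_R(\{I(1)_mI(2)_m\};M)^{1/d}\le e_0^{1/d}+e_d^{1/d}$.
\end{enumerate}
\end{Theorem}

The difficulty in Theorem \ref{Main} lies in the limit of lengths, and is already present when $r=1$. That case, with the accompanying ``volume = multiplicity'' formula, was studied by Ein, Lazarsfeld and Smith \cite{ELS}, Musta\c{t}\u{a} \cite{Mus}, and Lazarsfeld and Musta\c{t}\u{a} \cite{LM}, and was settled by Cutkosky \cite{C2}, \cite{C5}. The arguments of \cite{C2}, \cite{CSS} and \cite{CM} construct a valuation of rational rank $d$, compare its topology linearly with the $m_R$-adic topology, and count lattice points in semigroups by means of Okounkov bodies. Das and Meng \cite{DM} treat one family by analysis, but still use such a valuation and approximation of semigroups by cones. Recently Cutkosky \cite{C6} used intersection products, instead of Okounkov bodies, to prove the analogue of (\ref{eqmain}) with multiplicities in place of lengths. To pass from that result to (\ref{eqmain}) one still needs the volume = multiplicity formula.

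We replace all of these methods with the following inequality about a single ideal.

\begin{Theorem}\label{Lech}
Suppose that $R$ and $M$ are as in Theorem \ref{Main}. Then there is a constant $C\ge 0$ such that
\begin{equation}\tag{L}\label{L}
e_R(I;M)\le d!\,\lambda(M/IM)+Cn^{d-1}\quad\mbox{for all $n\in\ZZ_+$ and all ideals $I\supset m_R^n$.}
\end{equation}
\end{Theorem}

This is a variant of Lech's inequality $e_R(I;R)\le d!\,e_R(m_R;R)\lambda(R/I)$ of \cite{Le}, in which the factor $e_R(m_R;R)$ is traded for an error term. Blum and Liu \cite[Lemma 13]{BL} proved an inequality of this kind, using Okounkov bodies, for analytically irreducible rings with algebraically closed residue field. The closest work to ours is by Huneke, Ma, Quy and Smirnov \cite{HMQS}. In characteristic $p$, their Hilbert--Kunz estimates \cite[Section 2]{HMQS} give (\ref{L}) for $M=R$ when $\hat R$ is reduced. Our Lemma \ref{Slice} rests on an iterated form of their inequality \cite[Lemma 5.1]{HMQS}, which they use to reprove Lech's inequality by induction on dimension. Chen and Liu \cite{CL} combine that inequality with Bertini sections and ultraproducts to prove an asymptotic Lech inequality for isolated singularities.

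Our contribution is the observation that the error term $Cn^{d-1}$ makes such an induction work for all the rings of Theorem \ref{Main}. The error absorbs everything supported in dimension less than $d$, so a hypersurface section need only be generically reduced, and the familiar generic combination $a-bt$ of two parameters supplies one. The induction ends with the normalization of a curve.

In Section \ref{SecIdeal} we state the classical results which we use. Theorem \ref{Lech} is proven in Section \ref{SecLech}, and Theorems \ref{Main} and \ref{Mink} are deduced in Section \ref{SecMix}. In Section \ref{SecEx} we show, following Dao and Smirnov, that the hypothesis on $N(\hat R)$ is necessary.

We write $\NN$ for the nonnegative integers and $\ZZ_+$ for the positive integers. Throughout, $R$ is a Noetherian local ring of dimension $d\ge 1$ with maximal ideal $m_R$ and nilradical $N(R)$, and all modules are finitely generated. (For $d=0$ the hypothesis of Theorem \ref{Main} says that $R$ is a field, and the limit in (\ref{eqmain}) is the constant $\lambda(M)$ away from the origin.) We write $\Lambda(R)$ for the finite set of primes $P$ with $\dim R/P=d$.

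A graded family of $m_R$-primary ideals is a sequence $\{I_i\}_{i\in\NN}$ with $I_0=R$, with $I_i$ $m_R$-primary for $i\ge 1$, and with $I_iI_j\subset I_{i+j}$. It is a filtration if it is also descending.

\section{Multiplicities of ideals}\label{SecIdeal}

If $I$ is $m_R$-primary, then $\lambda(M/I^kM)$ is a polynomial in $k$ of degree $\dim M$ for $k\gg 0$. We put
$$
e_R(I;M)=\lim_{k\rightarrow\infty}d!\frac{\lambda(M/I^kM)}{k^d},
$$
and we also allow $I=R$, for which the value is $0$. By the definition, $e_R(I^q;M)=q^de_R(I;M)$, and $I\subset J$ implies $e_R(I;M)\ge e_R(J;M)$. We use the following four classical results, the last only for Theorem \ref{Mink}.

\begin{enumerate}
\item[(A)] (\cite[Theorem 11.2.4]{HS}) $e_R(I;M)=\sum_{P\in\Lambda(R)}\lambda_{R_P}(M_P)\,e_R(I;R/P)$.

\item[(B)] (\cite[Section 34 and Theorem 78]{Ma}) Complete Noetherian local rings are excellent. Localizations of finitely generated algebras over excellent rings are excellent. The normalization of an excellent domain is a finite module over it.

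\item[(C)] (\cite[Theorem 17.4.2 and Section 17.4]{HS}) If $I_1,\ldots,I_r$ are $m_R$-primary, then $\lambda(M/I_1^{n_1}\cdots I_r^{n_r}M)$ is a polynomial of total degree at most $d$ for $n_1,\ldots,n_r\gg 0$. Its homogeneous part of degree $d$ is
$$
H_{I_1,\ldots,I_r}(n_1,\ldots,n_r)=\sum_{d_1+\cdots+d_r=d}\frac{e_R(I_1^{[d_1]},\ldots,I_r^{[d_r]};M)}{d_1!\cdots d_r!}n_1^{d_1}\cdots n_r^{d_r},
$$
where the numerators are nonnegative integers.

\item[(D)] (\cite{RS}, \cite[Theorem 17.7.2]{HS}) If $I,J$ are $m_R$-primary, then the numbers $\epsilon_i=e_R(I^{[d-i]},J^{[i]};R)$ satisfy $\epsilon_i^2\le\epsilon_{i-1}\epsilon_{i+1}$ for $0<i<d$.
\end{enumerate}

The next lemma is also classical. We include the proof to cover zero exponents.

\begin{Lemma}\label{Poly}
Suppose that $I_1,\ldots,I_r$ are $m_R$-primary ideals and $n_1,\ldots,n_r\in\NN$. Then $e_R(I_1^{n_1}\cdots I_r^{n_r};M)=d!\,H_{I_1,\ldots,I_r}(n_1,\ldots,n_r)$.
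\end{Lemma}

\begin{proof}
This is immediate from (C) if all $n_j$ are positive, and both sides vanish if all $n_j$ are zero. Otherwise let $J=I_1^{n_1}\cdots I_r^{n_r}$ and choose $c$ with $J^c\subset I_1\cdots I_r$. Since $J^{k+c}\subset J^kI_1\cdots I_r\subset J^k$, the case of positive exponents gives
$$
k^de_R(J;M)\le d!\,H_{I_1,\ldots,I_r}(kn_1+1,\ldots,kn_r+1)\le (k+c)^de_R(J;M).
$$
Divide by $k^d$ and let $k\rightarrow\infty$.
\end{proof}

\section{A Lech inequality with an error term}\label{SecLech}

We say that an $R$-module $M$ \emph{satisfies} (\ref{L}) if (\ref{L}) holds for some $C\ge 0$. A local ring satisfies (\ref{L}) if it does so as a module over itself, with $d$ its own dimension. The first lemma is a one-sided version of the reductions in \cite[Section 5]{CSS}.

\begin{Lemma}\label{Compare}
Suppose that $\phi:M\rightarrow F$ is a homomorphism of $R$-modules which becomes an isomorphism after localizing at each $P\in\Lambda(R)$. If $F$ satisfies {\rm(\ref{L})}, then so does $M$.
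\end{Lemma}

\begin{proof}
The cokernel $T$ of $\phi$ has dimension less than $d$, so there is a constant $C'$ with $\lambda(T/m_R^nT)\le C'n^{d-1}$ for all $n\in\ZZ_+$. If $I\supset m_R^n$, then the exact sequence $M/IM\rightarrow F/IF\rightarrow T/IT\rightarrow 0$ gives
$$
\lambda(F/IF)\le\lambda(M/IM)+C'n^{d-1}.
$$
By (A), $e_R(I;M)=e_R(I;F)$, and the lemma follows.
\end{proof}

\begin{Lemma}\label{Slice}
Suppose that $d\ge 2$, that $x\in m_R$, and that $\overline R=R/xR$ has dimension $d-1$. If the ring $\overline R$ satisfies {\rm(\ref{L})}, then so does $R$.
\end{Lemma}

\begin{proof}
For any ideal $J$, multiplication by $x^i$ induces an isomorphism
$$
R/\big((J:x^i)+xR\big)\cong (J+x^iR)/(J+x^{i+1}R).
$$
Thus if $J\supset m_R^s$, so that $x^s\in J$, we have
\begin{equation}\label{eqslice}
\lambda(R/J)=\sum_{i=0}^{s-1}\lambda\big(\overline R/(J:x^i)\overline R\big).
\end{equation}

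Now let $I\supset m_R^n$, and put $I_j=(I:x^j)\overline R$ for $0\le j<n$. Let $k\in\ZZ_+$. For each of the $k$ integers $i$ with $jk\le i<(j+1)k$, we have $(I:x^j)^k\subset (I^k:x^i)$. So (\ref{eqslice}), with $J=I^k$ and $s=nk$, gives
$$
\lambda(R/I^k)\le k\sum_{j=0}^{n-1}\lambda(\overline R/I_j^k).
$$
Multiply by $d!/k^d$ and let $k\rightarrow\infty$. Since each $I_j$ contains $m_{\overline R}^n$, we may then apply (\ref{L}) for $\overline R$, with constant $C$ say, to obtain
$$
e_R(I;R)\le d\sum_{j=0}^{n-1}e_{\overline R}(I_j;\overline R)
\le d\sum_{j=0}^{n-1}\Big((d-1)!\,\lambda(\overline R/I_j)+Cn^{d-2}\Big).
$$
By (\ref{eqslice}) with $J=I$ and $s=n$, the right side equals $d!\,\lambda(R/I)+dCn^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lech}]
Completion preserves the lengths and multiplicities in (\ref{L}), and $\hat R$ is excellent. So it suffices to prove the following statement, which we do by induction on $d$.
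\begin{quote}
If $R$ is an excellent local ring of dimension $d\ge 1$ with $\dim N(R)<d$, then every $R$-module $M$ satisfies (\ref{L}).
\end{quote}

Step 1). Suppose that $M=R$ is a domain and $d=1$. By (B), the normalization $V$ of $R$ is a finite $R$-module. It is a semilocal Dedekind domain, and hence a principal ideal domain. If $I\supset m_R^n$, then $IV$ is generated by one nonzero element, so $\lambda_R(V/I^kV)=k\lambda_R(V/IV)$ for all $k$. Thus $e_R(I;V)=\lambda_R(V/IV)$, and the $R$-module $V$ satisfies (\ref{L}) with $C=0$. By Lemma \ref{Compare}, applied to $R\rightarrow V$, the ring $R$ satisfies (\ref{L}).

Step 2). Suppose that $M=R$ is a domain and $d\ge 2$. Let $t$ be an indeterminate and $S=R[t]_{m_RR[t]}$. Then $S$ is an excellent local domain, flat over $R$, with $m_S=m_RS$. Hence $\dim S=d$, and extension of ideals to $S$ preserves colengths and multiplicities. It is therefore enough to show that $S$ satisfies (\ref{L}).

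Let $a,b$ be part of a system of parameters of $R$, and put $x=a-bt$. This is a nonzero element of $m_S$, so $\overline S=S/xS$ is an excellent local ring of dimension $d-1$. The ring $\overline S[1/b]$ is a localization of
$$
R[1/b][t]/(t-a/b)\cong R[1/b],
$$
so it is reduced. Thus a power of $b$ annihilates $N(\overline S)$, and
$$
\dim N(\overline S)\le\dim \overline S/b\overline S=\dim S/(a,b)S=d-2.
$$
By induction $\overline S$ satisfies (\ref{L}), and by Lemma \ref{Slice} so does $S$.

Step 3). Now let $R$ and $M$ be arbitrary, and let $P\in\Lambda(R)$. Since $\dim N(R)<d$, the Artinian local ring $R_P$ is reduced, so it is the quotient field of $R/P$. Choose a basis of $M_P$, with $s_P$ elements say. Clearing denominators in the map $M\rightarrow M_P\cong R_P^{s_P}$ gives a map $M\rightarrow (R/P)^{s_P}$ which is an isomorphism at $P$. Since $(R/P')_P=0$ for distinct $P,P'\in\Lambda(R)$, the resulting map
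$$
M\rightarrow F=\bigoplus_{P\in\Lambda(R)}(R/P)^{s_P}
$$
is an isomorphism at every $P\in\Lambda(R)$. Each $R/P$ is an excellent local domain of dimension $d$, so it satisfies (\ref{L}) by Step 1) or 2). Hence the $R$-module $F$ satisfies (\ref{L}), and by Lemma \ref{Compare} so does $M$.
\end{proof}

\section{Mixed multiplicities of graded families}\label{SecMix}

In this section we suppose that $\dim N(\hat R)<d$. We first deduce the existence of volumes and the volume = multiplicity formula of \cite{C2} and \cite{C5}. The upper bound in the proof is standard, and the lower bound is Theorem \ref{Lech}.

\begin{Proposition}\label{Vol}
Suppose that $\{J_m\}$ is a graded family of $m_R$-primary ideals. Then the following limits exist and are equal:
$$
\lim_{m\rightarrow\infty}d!\frac{\lambda(M/J_mM)}{m^d}=\lim_{m\rightarrow\infty}\frac{e_R(J_m;M)}{m^d}.
$$
\end{Proposition}

\begin{proof}
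Let $E=\inf_{p\ge 1}e_R(J_p;M)/p^d$, and choose $c\in\ZZ_+$ with $m_R^c\subset J_1$. Fix $p\in\ZZ_+$. Since $J_p^{cp}\subset m_R^{cp}\subset J_1^p$, we have
$$
J_m\supset J_p^{\lfloor m/p\rfloor}J_1^p\supset J_p^{\lfloor m/p\rfloor+cp}
$$
for all $m$. Thus $\limsup_m d!\,\lambda(M/J_mM)/m^d\le e_R(J_p;M)/p^d$. As $p$ is arbitrary, this upper limit is at most $E$.

On the other hand, $J_m\supset m_R^{cm}$, so Theorem \ref{Lech} gives
$$
E\le\frac{e_R(J_m;M)}{m^d}\le d!\frac{\lambda(M/J_mM)}{m^d}+\frac{Cc^{d-1}}{m}.
$$
Hence both sequences converge to $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For $m\in\ZZ_+$, let $G_m=m^{-d}H_{I(1)_m,\ldots,I(r)_m}$, with $H$ as in (C). We claim that for all $n_1,\ldots,n_r\in\NN$, the following limits exist and are equal:
\begin{equation}\label{eqclaim}
\lim_{m\rightarrow\infty}\frac{\lambda(M/I(1)_{mn_1}\cdots I(r)_{mn_r}M)}{m^d}=\lim_{m\rightarrow\infty}G_m(n_1,\ldots,n_r).
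\end{equation}
Both sides are zero if all $n_j$ are zero. Otherwise,
$$
J_m=I(1)_{mn_1}\cdots I(r)_{mn_r}\quad\mbox{and}\quad K_m=I(1)_m^{n_1}\cdots I(r)_m^{n_r}
$$
define graded families of $m_R$-primary ideals with $K_m\subset J_m$. Let $q$ be the product of the nonzero $n_j$. If $n_j\ne 0$, then
$$
I(j)_{mn_j}^q=\big(I(j)_{mn_j}^{q/n_j}\big)^{n_j}\subset I(j)_{mq}^{n_j}.
$$
So $J_m^q\subset K_{mq}$, and
$$
\frac{e_R(K_{mq};M)}{(mq)^d}\le\frac{e_R(J_m;M)}{m^d}\le\frac{e_R(K_m;M)}{m^d}.
$$
By Proposition \ref{Vol} for $\{K_m\}$, the outer terms have a common limit. By Proposition \ref{Vol} for $\{J_m\}$, the middle term converges to $d!$ times the left side of (\ref{eqclaim}). By Lemma \ref{Poly}, the right term is $d!\,G_m(n_1,\ldots,n_r)$. This proves the claim.

By Lagrange interpolation, the coefficients of a polynomial of degree at most $d$ are fixed linear combinations of its values on $\{0,1,\ldots,d\}^r$. So (\ref{eqclaim}) implies that the forms $G_m$ converge coefficientwise to a polynomial $G$, which is zero or homogeneous of degree $d$. This convergence is (\ref{eqmix}), and (\ref{eqclaim}) becomes (\ref{eqmain}).
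\end{proof}

\begin{proof}[Proof of Theorem \ref{Mink}]
Evaluating (\ref{eqmain}) at $(1,0)$, $(0,1)$ and $(1,1)$ identifies $e_0$ and $e_d$, and shows that
\begin{equation}\label{eqbin}
e_R(\{I(1)_mI(2)_m\};M)=\sum_{i=0}^d\binom{d}{i}e_i.
\end{equation}

For $m_R$-primary ideals $I$ and $J$, write $\epsilon_i(M)=e_R(I^{[d-i]},J^{[i]};M)\ge 0$. By (A) and Lemma \ref{Poly}, $\epsilon_i(M)=\sum_{P\in\Lambda(R)}\lambda_{R_P}(M_P)\epsilon_i(R/P)$. So (D) for the rings $R/P$ and the Cauchy--Schwarz inequality give $\epsilon_i(M)^2\le\epsilon_{i-1}(M)\epsilon_{i+1}(M)$. Take $I=I(1)_m$ and $J=I(2)_m$ and let $m\rightarrow\infty$. By (\ref{eqmix}), all $e_i$ are nonnegative and 1) holds.

The rest is the usual formal deduction. Inequality 3) is trivial if $i\in\{0,d\}$ or $e_i=0$. Otherwise 1) forces every $e_j$ to be positive and says that $\log e_j$ is convex in $j$, which gives 3). Multiplying the inequalities 3) for $i$ and $d-i$ gives 2). Substituting 3) into (\ref{eqbin}) gives 4), by the binomial theorem.
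\end{proof}

\section{Rings with a large nilradical}\label{SecEx}

The hypothesis of Theorem \ref{Main} is necessary, even for $r=1$ and $M=R$. This fact and the idea of the construction are due to Dao and Smirnov (see \cite{C2}). It is not used in the earlier sections.

\begin{Proposition}
Suppose that $\dim N(\hat R)=d$. Then there is a filtration $\{I_n\}$ of $m_R$-primary ideals such that $\lambda(R/I_n)/n^d$ does not converge.
\end{Proposition}

\begin{proof}
Extension is a bijection from the $m_R$-primary ideals of $R$ to the $m_{\hat R}$-primary ideals of $\hat R$, preserving inclusions, products and colengths. So we may assume that $R$ is complete. Some $P\in\Lambda(R)$ lies in the support of $N(R)$, and being minimal, it is the annihilator of some $z\in N(R)$. Then $z\in P$, so $z^2=0$. Since $zR\cong R/P$, the function $h(n)=\lambda(zR/zm_R^n)$ satisfies $h(n)/n^d\rightarrow\gamma$ for some $\gamma>0$.

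By alternating sufficiently long runs of increments $0$ and $1$, choose integers $b_n$ with $b_0=0$, $b_{n+1}-b_n\in\{0,1\}$, $\liminf b_n/n=0$ and $\limsup b_n/n=1$. Put
$$
I_n=m_R^n+zm_R^{b_n}.
$$
This is a filtration of $m_R$-primary ideals, because $z^2=0$ and $b_{i+j}\le i+b_j$ for all $i,j$.

By the Artin--Rees lemma there is a $c$ such that
$$
zm_R^n\subset zm_R^{b_n}\cap m_R^n\subset zm_R^{n-c}
$$
for $n\ge c$. Since $I_n/m_R^n\cong zm_R^{b_n}/(zm_R^{b_n}\cap m_R^n)$, we obtain
$$
h(n-c)-h(b_n)\le\lambda(I_n/m_R^n)\le h(n)-h(b_n).
$$
So $\lambda(I_n/m_R^n)/n^d$ tends to $\gamma$ along a subsequence on which $b_n/n\rightarrow 0$, and to $0$ along one on which $b_n/n\rightarrow 1$. As $\lambda(R/m_R^n)/n^d$ converges, $\lambda(R/I_n)/n^d$ does not.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bh} P.B. Bhattacharya, The Hilbert function of two ideals, Proc. Cambridge Philos. Soc. 53 (1957), 568--575.
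\bibitem{BL} H. Blum and Y. Liu, The normalized volume of a singularity is lower semicontinuous, J. Eur. Math. Soc. 23 (2021), 1225--1256.
\bibitem{CL} H.-G. Chen and F. Liu, Asymptotic Lech bounds and Bertini flags, arXiv:2610.17784.
\bibitem{CM} Y. Cid-Ruiz and J. Monta\~no, Mixed multiplicities of graded families of ideals, J. Algebra 590 (2022), 394--412.
\bibitem{C2} S.D. Cutkosky, Asymptotic multiplicities of graded families of ideals and linear series, Adv. Math. 264 (2014), 55--113.
\bibitem{C5} S.D. Cutkosky, A general volume = multiplicity formula, Acta Math. Vietnam. 40 (2015), 139--147.
\bibitem{C6} S.D. Cutkosky, Multiplicities of graded families of ideals on Noetherian local rings, arXiv:2603.06844.
\bibitem{CSS} S.D. Cutkosky, P. Sarkar and H. Srinivasan, Mixed multiplicities of filtrations, Trans. Amer. Math. Soc. 372 (2019), 6183--6211.
\bibitem{DM} S. Das and C. Meng, Asymptotic colengths for families of ideals: an analytic approach, arXiv:2410.11991.
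\bibitem{ELS} L. Ein, R. Lazarsfeld and K. Smith, Uniform approximation of Abhyankar valuation ideals in smooth function fields, Amer. J. Math. 125 (2003), 409--440.
\bibitem{HMQS} C. Huneke, L. Ma, P.H. Quy and I. Smirnov, Asymptotic Lech's inequality, Adv. Math. 372 (2020), 107296; arXiv:1907.08344.
\bibitem{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, Convex bodies associated to linear series, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.
\bibitem{Le} C. Lech, Note on multiplicities of ideals, Ark. Mat. 4 (1960), 63--86.
\bibitem{Ma} H. Matsumura, Commutative Algebra, second edition, Benjamin/Cummings, 1980.
\bibitem{Mus} M. Musta\c{t}\u{a}, On multiplicities of graded sequences of ideals, J. Algebra 256 (2002), 229--249.
\bibitem{R} D. Rees, $\mathcal A$-transforms of local rings and a theorem on multiplicities of ideals, Proc. Cambridge Philos. Soc. 57 (1961), 8--17.
\bibitem{RS} D. Rees and R. Sharp, On a theorem of B. Teissier on multiplicities of ideals in local rings, J. London Math. Soc. 18 (1978), 449--463.
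\bibitem{HS} I. Swanson and C. Huneke, Integral Closure of Ideals, Rings, and Modules, Cambridge University Press, 2006.
\bibitem{T1} B. Teissier, Cycles \'evanescents, sections planes et conditions de Whitney, Ast\'erisque 7--8 (1973), 285--362.
\bibitem{T2} B. Teissier, Sur une in\'egalit\'e \`a la Minkowski pour les multiplicit\'es (appendix to a paper by D. Eisenbud and H. Levine), Ann. of Math. 106 (1977), 38--44.
\end{thebibliography}
\end{document}
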